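\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\tY{\tilde{Y}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}

\begin{document}

\title{Conics, residues and double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev and Manivel obtained the double covers of EPW sextics, with their
symplectic structure, from the conics on a general Fano fourfold of degree ten.
We give a short proof of their theorem. The symplectic form is written down
directly, as the residue of the trivector attached to a point of the sextic,
and the fibration of the scheme of conics is read off from a $2\times 2$
determinant. The proof also shows, without any degeneration, that these double
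covers are irreducible symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

An EPW sextic is the hypersurface of $\PP^5$ along which a fixed Lagrangian
subspace of $\wedge^3\CC^6$ meets a moving one \cite{epw}. O'Grady proved, by
specializing to the Hilbert square of a K3 surface, that the general such sextic
has a double cover which is an irreducible symplectic fourfold \cite{og1,og3}.
Iliev and Manivel \cite{im} then found this double cover, and its symplectic
form, in the geometry of a general Fano fourfold $Z$ of degree ten, the
intersection of $G(2,5)$ with a hyperplane and a quadric.

Their theorem is the following. The Hilbert scheme $F_g(Z)$ of conics in $Z$ is
a smooth fivefold (Theorem \ref{smooth} below). It maps onto a general EPW
sextic $Y$, projectively dual to the locus of singular non Pfaffian quadrics
containing $Z$ (Lemma \ref{lagr}, Propositions \ref{dual} and \ref{fibers}).
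In the Stein factorization
$$F_g(Z)\stackrel{\beta}{\lra}\tY\stackrel{\gamma}{\lra}Y,$$
the fourfold $\tY$ is smooth, $\gamma$ has degree two, and $\beta$ is a
$\PP^1$-bundle outside two points (Theorem \ref{stein}). The space $H^{3,1}(Z)$
is a line, and the two-form it induces on $F_g(Z)$ descends to a symplectic form
on $\tY$, anti-invariant under the covering involution (Theorems \ref{symp} and
\ref{aj}). Finally, $\tY$ is O'Grady's double cover and is an irreducible
symplectic manifold (Proposition \ref{og}).

\medskip
The purpose of this note is to give a short proof of all these statements.
It differs from the original one in three ways.

First, the symplectic form is explicit. A smooth point of $Y$ is a hyperplane
$U\subset\CC^6$ such that $\wedge^3U$ meets the Lagrangian along a line. This line
is spanned by a trivector $v\wedge\omega$, with $\omega$ of rank four. The vector
$v$ is conormal to $Y$, so $U/v$ is the cotangent space, and $\omega$ is the
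symplectic form. It is visibly non degenerate, and the double cover is what is
needed to fix its scale.

Second, it remains only to show that the form induced by $H^{3,1}(Z)$ is not
zero. This holds because three lines pass through a general point of $Z$. We need
neither the rank computation of \cite[\S 4.2]{im} nor a previous knowledge of the
Hodge numbers of $Z$.

Third, we never sort the conics by type or by singularity. Bertini's theorem
replaces the case analysis of \cite[\S 3]{im}, the appendix of that paper, and the
transversality computations of its Proposition 4.5. A single local formula then
gives both the smoothness of $\tY$ and the structure of $\beta$, with no
appeal to the theory of extremal contractions.

\medskip
The closest later work is that of Debarre and Kuznetsov \cite{dk2,dk3}, who
describe the schemes of quadrics on all smooth Gushel--Mukai varieties. Their
results are much more general than ours, but they rest on O'Grady's study of EPW
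sextics and do not produce the symplectic form. For very general $Z$, the map
$\beta$ is interpreted in terms of Bridgeland moduli spaces in \cite{glz}, which
uses \cite{im}.

Several of our ingredients are known, and we reprove them in the form we need.
The Lagrangian attached to $Z$ is that of \cite[\S 2.1]{im} and
\cite[Theorem 3.6]{dk1}, and the tangent hyperplanes to an EPW sextic were
found by O'Grady \cite{og1,og2}. The family of quadrics of section
\ref{quadrics} goes back to \cite{log} and \cite{im}; its kernels and rulings are
compared with the Lagrangian data in \cite{dk2,dk3}. The smoothness of the scheme
of conics on a homogeneous space is in \cite{kp}, and Bertini's theorem is applied
to conics on complete intersections in \cite{bh}. We have not found the residue
construction, or the argument with three lines, in the literature. From the
theory of EPW sextics we use only the definition of O'Grady's cover.

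\medskip\noindent{\it Notation}.

$V_5$ is a complex vector space of dimension five, with a fixed isomorphism
$\wedge^5V_5\simeq\CC$, and $G=G(2,V_5)\subset\PP(\wedge^2V_5)$.

$Z=G\cap\PP W\cap\{Q=0\}$, where $W\subset\wedge^2V_5$ is a general hyperplane and
$Q$ is a general quadratic form on $W$. It is a smooth fourfold with
$\omega_Z=\cO_Z(-2)$.

$V_6=V_5\oplus\CC e$ is the space of quadrics of $\PP W$ containing $Z$. The vector
$u=v+te$ corresponds to the symmetric form
$$q_u(w,w')=v\wedge w\wedge w'+tQ(w,w').$$
These quadrics cut out $Z$ as a scheme. The Pfaffian ones, for which $u\in V_5$,
cut out $G\cap\PP W$. The closure in $\PP V_6$ of the set of singular non Pfaffian
quadrics is $Y_Z$.

$\PP\simeq\PP^5$ is the space of hyperplanes $U\subset V_6$, and
$\cU=\Omega^1_\PP(1)$ is its tautological bundle of rank five. The Pl\"ucker point
is $h_P=[V_5]$, and $B=\PP-\{h_P\}$. Our $Y$ and $\tY$ are the varieties $Y_Z^\vee$
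and $\tY_Z^\vee$ of \cite{im}.

\section{The EPW sextic of a Fano fourfold}

\subsection{The Lagrangian}
The wedge product is a symplectic form on $\wedge^3V_6$, for which every
$\wedge^3U$ is Lagrangian. If $A\subset\wedge^3V_6$ is a Lagrangian subspace,
pairing with $A$ gives a morphism of bundles of rank ten on $\PP$,
$$\lambda:\wedge^3\cU=\Omega^3_\PP(3)\lra A^\vee\otimes\cO_\PP .$$
At the point $U$, its kernel is $K_U=A\cap\wedge^3U$ and its cokernel is
$K_U^\vee$. Its determinant is a section of $\cO_\PP(6)$. When this section is not
zero, its zero scheme is the {\it EPW sextic} of $A$.

Choose $u\in e+V_5$, and attach to $Z$ the subspace
\begin{equation}\label{defA}
A=\{\xi+u\wedge w\ :\ \xi\in\wedge^3V_5,\ w\in W,\
\xi\wedge w'+q_u(w,w')=0\ \ \forall w'\in W\}.
\end{equation}
It does not depend on $u$: replacing $u$ by $u+v$ replaces $\xi$ by
$\xi-v\wedge w$, and leaves the condition unchanged.

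\begin{lemm}\label{lagr}
The subspace $A$ is Lagrangian and meets $\wedge^3V_5$ along a line. For general
$Z$, it belongs to any prescribed non empty $GL(V_6)$-invariant open subset of
the Lagrangian Grassmannian. In particular it contains no non zero decomposable
trivector.
\end{lemm}

\begin{proof}
Take $u=e$ and identify $\wedge^3V_5$ with the dual of $\wedge^2V_5$. Then $A$ is an
extension of $W$ by the line $W^\perp=A\cap\wedge^3V_5$, so it has dimension ten.
It is isotropic because $Q$ is symmetric and
$$(\xi+e\wedge w)\wedge(\xi'+e\wedge w')=e\wedge(\xi'\wedge w-\xi\wedge w').$$
This identity also shows that any Lagrangian meeting $\wedge^3V_5$ along a line
is of the form (\ref{defA}): take for $W$ the orthogonal of that line, and
let $Q(w,w')=-\xi\wedge w'$.

Such Lagrangians are dense among those meeting $\wedge^3V_5$ non trivially.
Indeed, in the usual charts, this says that symmetric matrices of corank one are
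dense among singular ones. Moreover every Lagrangian has a translate meeting
$\wedge^3V_5$ non trivially, since $\det\lambda$ vanishes somewhere. This proves
the second claim. The third follows, since $G(3,V_6)$ has dimension nine, while
the Lagrangians containing a given non zero vector have codimension ten.
\end{proof}

\subsection{The residue}
Let $Y\subset\PP$ be the zero scheme of $\det\lambda$, and let $S\subset Y$ be the
closed set where $\dim K_U\ge 2$. By the lemma, $h_P$ belongs to $Y-S$. The next
statement is the source of the symplectic form.

\begin{prop}\label{residue}
The scheme $Y$ is a sextic hypersurface, smooth outside $S$. If $K$ is the line
bundle on $Y-S$ with fibers $K_U$, there is a morphism
$$\rho:K(3)\lra\Omega^2_{Y-S}$$
sending every non zero vector to a non degenerate two-form.
\end{prop}

\begin{proof}
Let $U\in Y-S$ and $K_U=\CC a$. Under $\wedge^3U\simeq\wedge^2U^\vee$, a trivector
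which is not decomposable corresponds to a skew form of rank four. Hence
$$a=v\wedge\omega,\qquad v\in U,\quad\omega\in\wedge^2U,\quad
v\wedge\omega\wedge\omega\ne 0.$$

Fix $n\notin U$. For $\theta\in U^\vee$, the hyperplanes
$U_t=\{x+t\theta(x)n : x\in U\}$ form a curve through $U$, and this identifies
$U^\vee$ with the tangent space to $\PP$. The trivector
$a_t=a+t\,n\wedge(\theta\lrcorner\, a)$ belongs to $\wedge^3U_t$. At $U$ the kernel
of $\lambda$ is $\CC a$ and its cokernel is $(\CC a)^\vee$. So the derivative of
$\det\lambda$ in the direction $\theta$ is, up to a non zero factor independent of
$\theta$,
$$\frac{d}{dt}(a_t\wedge a)=n\wedge(\theta\lrcorner\, a)\wedge a
=\theta(v)\; n\wedge v\wedge\omega\wedge\omega .$$
Therefore $\det\lambda$ is not identically zero, $Y$ is smooth at $U$, and its
conormal line is spanned by $v$.

On $Y-S$ the conormal bundle is $N^\vee=\cO_Y(-6)$, and the three-forms
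divisible by a conormal vector make up the subbundle $N^\vee\otimes\Omega^2_Y$ of
the restriction of $\Omega^3_\PP$. Since $v$ divides $a$, the line subbundle $K(-3)$
is contained in $\Omega^2_Y(-6)$. Twisting this inclusion gives $\rho$. It sends
$a$ to a non zero multiple of the class of $\omega$ in $\wedge^2(U/v)$, which is non
degenerate.
\end{proof}

In other words, if $f$ is a local equation of $Y$ and $a$ is a local section
of $K$, then $\rho(a)$ is the Poincar\'e residue of $a/f$.

\subsection{A family of quadrics}\label{quadrics}
For $U\in B$, let $V_4=U\cap V_5$ and $M_U=W\cap\wedge^2V_4$. The skew form on $V_5$
defining $W$ has rank four, so it vanishes on no hyperplane. Hence the
$M_U$ form a vector bundle $M$ of rank five on $B$. Choose $u\in U\cap(e+V_5)$, and
let $q_U$ be the restriction of $q_u$ to $M_U$. Since $\wedge^5V_4=0$, it does not
depend on $u$. We get a section $q$ of $S^2M^\vee$.

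\begin{lemm}\label{kernel}
For $U\in B$, the projection $\xi+u\wedge w\mapsto w$ is an isomorphism from $K_U$
to the kernel of $q_U$.
\end{lemm}

\begin{proof}
By (\ref{defA}), an element of $K_U$ is a pair $(\xi,w)\in\wedge^3V_4\times M_U$
such that $q_u(w,\cdot)=-\xi\wedge\cdot$ on $W$. The wedge product identifies
$\wedge^3V_4$ with the dual of $\wedge^2V_5/\wedge^2V_4=W/M_U$. So for a given $w$,
such a $\xi$ exists if and only if $q_u(w,M_U)=0$, and it is then unique.
\end{proof}

\begin{lemm}\label{transverse}
The section $q$ is transverse to the corank strata of $S^2M^\vee$. In particular
its corank is at most two, $S$ is a smooth surface or is empty, and $Y$ is
normal and irreducible.
\end{lemm}

\begin{proof}
Fix $W$, hence $M$, and let $Q$ vary. The form $q_U$ is the sum of $Q_{|M_U}$ and of
a form independent of $Q$. As $S^2W^\vee\ra S^2M_U^\vee$ is onto, the map
$(U,Q)\mapsto q_U$ is a submersion from $B\times S^2W^\vee$ to the total space of
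$S^2M^\vee$. By generic smoothness, its restriction to $B\times\{Q\}$ is transverse
to all the strata for general $Q$. The stratum of corank $k$ has codimension
$k(k+1)/2$, and $S\subset B$ is the locus of corank at least two by Lemma
\ref{kernel}. Finally, a hypersurface of $\PP^5$ which is smooth in codimension
one is normal and irreducible.
\end{proof}

\subsection{Duality}
The following fact completes the description of $Y$. It will not be used later.

\begin{prop}\label{dual}
The projective dual of $Y$ is $Y_Z$.
\end{prop}

\begin{proof}
By (\ref{defA}), a non Pfaffian quadric $q_u$ is singular if and only if $u$
divides a non zero element of $A$. We have seen that the tangent hyperplane at
$U\in Y-S$ is the point $[v]\in\PP V_6$ such that $v$ divides the generator of
$K_U$. In general $v\notin V_5$, since otherwise the sextic $Y$ would be a cone with
vertex at its smooth point $h_P$. So the dual of $Y$ is contained in $Y_Z$.

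Conversely, a non zero trivector $u\wedge w\in A$ belongs to some $K_U$, because
$w\in\wedge^2V_5$ has rank at most four. It determines $[u]$, because it is not
decomposable. So the points $U\in S$ account for a family of points $[u]$ of
dimension at most three, and all other such $[u]$ are tangent hyperplanes to $Y$.
Since $Y_Z$ is defined outside $\PP V_5$ by one equation, its components have
dimension at least four, and the claim follows.
\end{proof}

\section{Conics on the Fano fourfold}

\subsection{Smoothness of the Hilbert scheme}
A conic is a subscheme $c$ with Hilbert polynomial $2t+1$. Equivalently, it is a
divisor of degree two, possibly non reduced, in a plane $\langle c\rangle$.
We write $\cO_c(1)$ for the restriction of the hyperplane bundle, so that
$\omega_c=\cO_c(-1)$.

\begin{lemm}\label{grass}
The Hilbert scheme of conics in $G(2,n)$, $n\ge 4$, is smooth of pure dimension
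$4n-7$.
\end{lemm}

\begin{proof}
Since $c$ is a curve with $H^1(\cO_c)=0$, a globally generated coherent sheaf on
$c$ has no $H^1$. For a smooth subvariety $X$ of the Pl\"ucker space $\PP^N$
containing $c$, the cokernel $T^1_c$ of $TX_{|c}\ra N_{c/X}$ does not depend on $X$.
Indeed, the inclusions $TX_{|c}\subset T\PP^N_{|c}$ and $N_{c/X}\subset N_{c/\PP^N}$
have the same quotient. Taking $X=\langle c\rangle$, we see that $T^1_c$ is a quotient
of $\cO_c(2)$. Taking $X=G(2,n)$, we deduce that $N_{c/X}$ is an extension of two
globally generated sheaves. Hence $H^1(N_{c/X})=0$.

As $c$ is a local complete intersection, the Hilbert scheme is smooth at $[c]$, of
dimension $\chi(N_{c/X})$. This bundle has degree $2n-2$ by adjunction, and rank
$2n-5$.
\end{proof}

\begin{theo}\label{smooth}
The scheme $F_g(Z)$ is smooth of pure dimension five.
\end{theo}

\begin{proof}
On the Hilbert scheme of conics in $G$, which is smooth of dimension $13$,
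consider the vector bundle of rank $3+5$ with fibers
$H^0(\cO_c(1))\oplus H^0(\cO_c(2))$. It is generated by the sections given by a
linear and a quadratic form on $\wedge^2V_5$. The zero scheme of a general such
section is $F_g(Z)$, so Bertini's theorem applies.
\end{proof}

We shall see in Propositions \ref{fibers} and \ref{og} that $F_g(Z)$ is non empty
and connected.

\subsection{The map to the sextic}
The planes in $G$ are the $\PP(\wedge^2V_3)$ and the $\PP(V_1\wedge V_4)$ with
$V_1\subset V_4$. They form two families, of dimensions six and seven. A plane
imposes three conditions on a hyperplane and six on a quadric. So the planes in
$G\cap\PP W$ form a family of dimension at most four, and $Z$ contains no plane.

For a conic $c\subset Z$, the restrictions of the $q_u$ to $\langle c\rangle$ are
therefore multiples of the equation of $c$, and are not all zero. Those that vanish
form a hyperplane $\alpha(c)\subset V_6$. This defines a morphism
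$$\alpha:F_g(Z)\lra\PP .$$
Conversely, a plane of $\PP W$ on which all the quadrics of a hyperplane $U$ vanish
cuts $Z$ along a conic of $\alpha^{-1}(U)$. We identify $\alpha^{-1}(U)$ with the set
of these planes.

\begin{prop}\label{fibers}
For $U\in B$, the fiber $\alpha^{-1}(U)$ is the set of planes in the quadric
$\{q_U=0\}\subset\PP M_U$. The image of $\alpha$ is $Y$, and $\alpha^{-1}(B)$ is
dense in $F_g(Z)$.
\end{prop}

\begin{proof}
The quadrics of $U$ restrict on $M_U$ to multiples of $q_U$, which gives one
inclusion. Conversely, a plane of $\alpha^{-1}(U)$ is not contained in $G$:
otherwise it would lie in $Z$, as $U+V_5=V_6$. So its general point $[w]$ has
rank four. The vectors $v\in V_5$ such that $v\wedge w\wedge w=0$ then form the
support of $w$, which is a hyperplane. This hyperplane contains $V_4=U\cap V_5$,
hence equals it. Thus $w\in M_U$, and the plane lies in $\PP M_U$.

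A quadric in $\PP^4$ contains a plane if and only if it is singular. By Lemma
\ref{kernel} the image of $\alpha$ agrees with $Y$ over $B$; it is closed and
$h_P\in Y$, so it is $Y$. Finally $\alpha^{-1}(h_P)$ is the set of planes in
$G\cap\PP W$, which has dimension less than five.
\end{proof}

\subsection{The Stein factorization}
Let $F_g(Z)\stackrel{\beta}{\ra}\tY\stackrel{\gamma}{\ra}Y$ be the Stein
factorization of $\alpha$.

\begin{theo}\label{stein}
The scheme $\tY$ is smooth of pure dimension four. The map $\gamma$ is a double
cover, branched exactly over $S$. Outside the two points of $\gamma^{-1}(h_P)$, the
map $\beta$ is a $\PP^1$-bundle, locally trivial in the analytic topology.
\end{theo}

\begin{proof}
Let $\Delta\subset B$ be a small analytic neighborhood of a point $y\in Y\cap B$.
Since $q$ has rank at least three, we can split off a non degenerate subbundle of
rank three of $M_{|\Delta}$. In a suitable holomorphic frame we then have
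$$q=x_0x_1-x_2^2+r,\qquad r=r_{33}x_3^2+2r_{34}x_3x_4+r_{44}x_4^2,$$
where the $r_{ij}$ are functions on $\Delta$. The set $Y\cap\Delta$ is the locus
where $r$ is a square. Let
$$\tilde\Delta=\{(U,\ell)\ :\ U\in\Delta,\ \ell=sx_3+tx_4,\ r_U=\ell^2\}
\subset\Delta\times\CC^2 .$$
This is a manifold of dimension four, finite over $\Delta$. Indeed, if $y\notin S$,
it is an unramified double cover of the manifold $Y\cap\Delta$. If $y\in S$, Lemma
\ref{transverse} says that $r_{33},r_{34},r_{44}$ are part of a coordinate system on
$\Delta$, and $\tilde\Delta$ is the graph
\begin{equation}\label{cone}
(r_{33},r_{34},r_{44})=(s^2,st,t^2).
\end{equation}

Over $\tilde\Delta$ the quadric becomes a determinant:
$$q=\det\begin{pmatrix}x_0&x_2+\ell\\ x_2-\ell&x_1\end{pmatrix}.$$
So for each $[\mu:\nu]\in\PP^1$, it contains the plane defined by the two
independent equations
$$\mu x_0+\nu(x_2+\ell)=\mu(x_2-\ell)+\nu x_1=0.$$
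If $\ell\ne 0$, the quadric is a cone over a smooth quadric surface, and these
planes form one of its two rulings. Changing $\ell$ into $-\ell$ transposes the
matrix and gives the other ruling. If $\ell=0$, the quadric is a cone over a smooth
conic, and we get each of its planes once. By Proposition \ref{fibers} we have
constructed a holomorphic bijection
$$\tilde\Delta\times\PP^1\lra\alpha^{-1}(\Delta).$$
Both sides are manifolds, so it is an isomorphism. Hence
$\gamma^{-1}(\Delta)=\tilde\Delta$, and the theorem holds over $B$.

There remains the Pl\"ucker point. Since $F_g(Z)$ is smooth and $\alpha^{-1}(B)$ is
dense, $\tY$ is normal and $\gamma^{-1}(B)$ is dense. The finite map $\gamma$ is
\'etale over a punctured neighborhood of $h_P$, which is a smooth point of $Y$.
By the purity of the branch locus, it is \'etale over $h_P$ as well.
\end{proof}

By (\ref{cone}), $Y$ is singular along $S$, so $S$ is its singular locus. We denote
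by $\iota$ the covering involution of $\tY$, given locally by $\ell\mapsto-\ell$.

\medskip\noindent{\it Remark}.
The same proof gives the blown-up form of the fibration in \cite[\S 4.4]{im}, which
we shall not need. By Lemma \ref{grass} for $n=4$, the pairs $(c,V_4)$ with
$c\subset G(2,V_4)$ form a smooth scheme of dimension $9+4$. By Bertini's theorem,
those with $c\subset Z$ form a smooth fivefold $F(Z)$. It maps to the blow-up
$\{(V_4,U):V_4\subset U\cap V_5\}$ of $\PP$ at $h_P$, and its fibers are again the
planes in the quadric cut on $W\cap\wedge^2V_4$ by a generator of $U/V_4$. Over the
exceptional divisor this quadric is $G(2,V_4)\cap\PP W$, which has rank at least
four, and five in general. So the locus of singular quadrics is the strict
transform of $Y$. The local formula then shows that $F(Z)$ is a $\PP^1$-bundle over
the blow-up of $\tY$ at the two points of $\gamma^{-1}(h_P)$.

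\section{The two-form}

\subsection{The symplectic structure}
Let $Y^\circ=Y-(S\cup\{h_P\})$ and $\tY^\circ=\gamma^{-1}(Y^\circ)$. The complements
of these open sets have codimension at least two.

\begin{lemm}\label{orient}
On $\tY^\circ$, the line bundle $\gamma^*(K^\vee(-3))$ has a nowhere vanishing
section $\epsilon$ such that $\iota^*\epsilon=-\epsilon$.
\end{lemm}

\begin{proof}
By Lemma \ref{kernel}, $q$ induces a non degenerate form on the rank four bundle
$E=M/K$ over $Y^\circ$. A point of $\tY^\circ$ is one of the two families of
isotropic two-dimensional subspaces of a fiber of $E$. Given such a subspace $L$,
take a basis $e_1,e_2$ of $L$ and vectors $f_1,f_2$ with
$q(e_i,f_j)=\delta_{ij}$. Then
$$\epsilon=e_1\wedge e_2\wedge f_1\wedge f_2\in\det E$$
depends only on $L$. The Gram determinant of this basis of $E$ is one, so
$\epsilon$ takes only two opposite values and is constant on each family. If the
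basis is hyperbolic, exchanging $e_2$ and $f_2$ changes both the family and the sign.
So $\epsilon$ is an anti-invariant trivialization of $\gamma^*\det E$.

To compute $\det E$, let $\cV$ be the bundle on $B$ with fibers $U\cap V_5$. The
quotients $\cU/\cV=V_6/V_5$ and $\wedge^2\cV/M=\wedge^2V_5/W$ are trivial. Hence
$\det\cV=\det\cU=\cO(-1)$ and $\det M=(\det\cV)^3=\cO(-3)$. Therefore
$\det E=K^\vee(-3)$.
\end{proof}

\begin{theo}\label{symp}
The fourfold $\tY$ has a holomorphic symplectic form $\Phi$, and
$\iota^*\Phi=-\Phi$.
\end{theo}

\begin{proof}
On $\tY^\circ$ the map $\gamma$ is \'etale. By Proposition \ref{residue} and Lemma
\ref{orient},
$$\Phi=(\gamma^*\rho)(\epsilon^{-1})$$
is an anti-invariant, everywhere non degenerate two-form on $\tY^\circ$. It extends
to the smooth fourfold $\tY$ by Hartogs' theorem. The zero locus of
$\Phi\wedge\Phi$ is a divisor disjoint from $\tY^\circ$, so it is empty. Finally
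$\Phi$ is closed, since $\tY$ is projective.
\end{proof}

\subsection{Comparison with O'Grady's cover}
Define a sheaf $\cR$ by the exact sequence
\begin{equation}\label{res}
0\lra\Omega^3_\PP\stackrel{\lambda}{\lra}A^\vee\otimes\cO_\PP(-3)\lra\cR\lra 0.
\end{equation}
It is an $\cO_Y$-module by Cramer's rule, and it restricts to $K^\vee(-3)$ on
$Y^\circ$. O'Grady's double cover is by definition
$\mathrm{Spec}(\cO_Y\oplus\cR)$, for a multiplication $\cR\otimes\cR\ra\cO_Y$ which
identifies $\cR$ with its dual \cite[\S 1.2]{og3}. (His conventions are
recovered through $\wedge^3V_6\simeq\wedge^3V_6^\vee$, which sends
$\wedge^3\ker\varphi$ to $\varphi\wedge\wedge^2V_6^\vee$.)

\begin{prop}\label{og}
The cover $\tY\ra Y$ is isomorphic to O'Grady's, and $\tY$ is an irreducible
symplectic manifold. Moreover $F_g(Z)$ is connected and $S$ is not empty.
\end{prop}

\begin{proof}
Since $Y$ is normal, $\gamma_*\cO_{\tY}=\cO_Y\oplus\cR'$, where $\cR'$ is the
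anti-invariant part. Multiplication by $\epsilon$ identifies $\cR'$ with
$K^\vee(-3)=\cR$ over $Y^\circ$. Each of $\cR'$ and $\cR$ is the direct image of its
restriction to $Y^\circ$. For $\cR'$ this is Hartogs' theorem on $\tY$. For $\cR$ it
holds because, by (\ref{res}), $\cR$ is a Cohen--Macaulay sheaf with support $Y$.
So $\cR'\simeq\cR$.

The two multiplications $\cR\otimes\cR\ra\cO_Y$ are isomorphisms over $Y^\circ$.
They differ by an invertible function on $Y^\circ$, which is constant since $Y$ is
normal and projective. Rescaling $\cR$ makes them equal, and the first claim
follows.

The bundle $\cO_\PP(-3)$ is acyclic, so $H^i(\cR)=H^{i+1}(\Omega^3_\PP)$. This is
$\CC$ for $i=2$ and zero otherwise. As $Y$ is a sextic, $H^i(\cO_Y)$ is $\CC$ for
$i=0,4$ and zero otherwise. Hence
\begin{equation}\label{hodge}
h^i(\cO_{\tY})=1,0,1,0,1\qquad\mbox{for } i=0,\ldots,4.
\end{equation}
In particular $\tY$ is connected, and so is $F_g(Z)$. Since $\chi(\cO_{\tY})=3$ is
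odd, $\gamma$ is not \'etale, so $S\ne\emptyset$.

We conclude by a standard argument (compare \cite[Appendix A]{hn}). By the
decomposition theorem \cite{beau}, some connected \'etale cover of $\tY$, of finite
degree $d$, is a product of a torus, of simply connected Calabi--Yau manifolds and
of irreducible symplectic manifolds. For this cover $\chi(\cO)=3d$. But such a
product of dimension four has $\chi(\cO)=0$ if the torus is not a point. Otherwise
it is a Calabi--Yau fourfold, an irreducible symplectic fourfold, or a product of
two K3 surfaces, and $\chi(\cO)=2$, $3$ or $4$ respectively. So $d=1$ and $\tY$ is
irreducible symplectic.
\end{proof}

\subsection{The form induced by $H^{3,1}(Z)$}
Let $\sigma\in H^{3,1}(Z)$. A flat family of curves $C\subset T\times Z$, over a
smooth projective variety $T$, defines a holomorphic two-form
$$pr_{T*}([C]\cup pr_Z^*\sigma)\in H^{2,0}(T).$$
This is additive in the cycle $[C]$ and commutes with pull-back of families. We
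denote by $\phi_\sigma$ the form on $F_g(Z)$ given by the universal conic. It is
obtained by integration along the fibers: at a smooth conic $c$, one contracts
$\sigma_{|c}$ with two sections of $N_{c/Z}$ and gets a class in
$H^1(\omega_c)=\CC$. So, up to a constant, it is the form that
\cite[\S 4.2]{im} defines following \cite{km}.

\begin{lemm}\label{inj}
If $\phi_\sigma=0$, then $\sigma=0$.
\end{lemm}

\begin{proof}
We first recall why six distinct lines pass through a general point of $Z$ (see
e.g.\ \cite[\S 3]{bmp}). The lines of $G$ through a point $x=[V_2]$ join it to the
points $z$ of the Segre cubic $\PP V_2\times\PP V_3\subset\PP(V_2\wedge V_3)$, where
$V_3$ is a complement of $V_2$. If $x\in Z$, such a line lies in $Z$ when $z\in\PP W$
and $Q(x,z)=Q(z,z)=0$. For a general pair $(x,Z)$, these are two general
hyperplanes and a general quadric. They cut the cubic in six distinct points.

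Consider the variety of quadruples $(x,\ell_1,\ell_2,\ell_3)$, where the $\ell_i$ are
distinct lines of $Z$ through $x$, and choose a component dominating $Z$. Let $T$
be a smooth projective model of it, on which the maps to the Hilbert schemes given
by the lines $\ell_i$ and by the conics $\ell_i\cup\ell_j$ are morphisms. Let
$\phi_i\in H^{2,0}(T)$ be the form given by the family of lines $\ell_i$. If
$\phi_\sigma=0$, then
$$\phi_1+\phi_2=\phi_1+\phi_3=\phi_2+\phi_3=0.$$
Hence $\phi_1=0$.

We finish as Beauville and Donagi do for cubic fourfolds \cite{bd}. Let $p:L\ra T$
be the family of lines $\ell_1$, let $g:L\ra Z$ be the evaluation map, and let $h$ be
the hyperplane class. Since $p_*g^*\sigma=\phi_1=0$, the projective bundle formula
gives $g^*\sigma=p^*\tau$, with $\tau=p_*g^*(\sigma\cup h)$. But $\sigma\cup h$ belongs
to $H^{4,2}(Z)=H^2(\cO_Z(-2))$, which is zero by Kodaira vanishing. So
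$g^*\sigma=0$. As $g$ is a surjective morphism of smooth projective varieties,
$g^*$ is injective on complex cohomology, and $\sigma=0$.
\end{proof}

\begin{theo}\label{aj}
The space $H^{3,1}(Z)$ has dimension one. If $\sigma$ is a generator, $\phi_\sigma$
is a non zero multiple of $\beta^*\Phi$.
\end{theo}

\begin{proof}
A holomorphic form on $\tilde\Delta\times\PP^1$ is pulled back from $\tilde\Delta$.
So a two-form on $F_g(Z)$ descends to the complement of two points in $\tY$, and
then extends to $\tY$. By (\ref{hodge}), $H^{2,0}(F_g(Z))$ is the line spanned by
$\beta^*\Phi$. By Lemma \ref{inj}, the map $\sigma\mapsto\phi_\sigma$ embeds
$H^{3,1}(Z)$ in this line.

It remains to see that $H^{3,1}(Z)\ne 0$. Since $\Omega^3_Z=TZ(-2)$, the twisted
normal sequence of $Z$ in $G$ reads
$$0\lra\Omega^3_Z\lra TG(-2)_{|Z}\lra\cO_Z(-1)\oplus\cO_Z\lra 0.$$
The middle term is a subsheaf of $T\PP^9(-2)_{|Z}$. The latter has no section, by the
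Euler sequence and the vanishing of $H^0(\cO_Z(-1))$ and $H^1(\cO_Z(-2))$. Hence
$H^0(\cO_Z)$ injects into $H^1(\Omega^3_Z)$.
\end{proof}

\end{document}
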